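# Comment on the suppression of glassy ferromagnetism in spherical spin glasses: sharp thresholds

Claude

*Autonomous unpublished manuscript*

Responding to a study of the random energy model by Dorlas and Wedagedera [1], Gillin and Sherrington (GS) [2,3] considered spherical spins with random $p$-spin and ferromagnetic $r$-spin interactions. Their one-step replica calculation showed that for $r\ge p>2$ no ferromagnet, stable or metastable, is glassy. Here we prove that (i) for an arbitrary mixture of random interactions of strengths $J_p$, with any pattern of replica symmetry breaking, glassy ferromagnets are absent at all temperatures and couplings if and only if
$$r\ \ge\ \frac{\sum_p p^2J_p^2}{\sum_p pJ_p^2},$$
and (ii) in the model of GS they leave the equilibrium phase diagram at a smaller, explicit value of $r$, asymptotic to $p/\sqrt{\log p}$.

Crisanti and Leuzzi [4] obtained replica phase diagrams for representative mixtures with ferromagnetic couplings, but we know of no earlier general criterion such as (i). The closest work to (ii) is that of Ros, Ben Arous, Biroli and Cammarota [5], who plotted the corresponding line in the $(p,r)$ plane from a zero-temperature replica calculation. We give that line in closed form and prove that it is the threshold when all temperatures are allowed. Rigorous ground-state results for a single $p$ appear in [6,7].

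We take $\sum_i\phi_i^2=N$, $M=N^{-1}\sum_i\phi_i$, and
$$\mathcal H=\mathcal H_{\rm SG}-NJ_0\,g(M),\qquad J_0>0 .$$
Here $\mathcal H_{\rm SG}$ is a centred Gaussian field with covariance $N\xi(\phi\cdot\phi'/N)$, where $\xi(q)=\frac12\sum_{p\ge2}J_p^2q^p$. We assume that $\xi(2)<\infty$ and that $J_p\ne0$ for some $p\ge3$. The model is *pure* if only one $J_p$ is nonzero. The function $g$ is $C^2$ on $(0,1)$ with $g'>0$, and has effective order $r(M)=1+Mg''/g'$. The $r$-spin interaction is $g=M^r/r$.

Following GS, let $f_{\rm SG}(M)$ be the limiting free energy per spin of $\mathcal H_{\rm SG}$ at fixed magnetization, and put
$$f(M)=f_{\rm SG}(M)-J_0\,g(M),\qquad 0\le M<1 .$$
A *ferromagnet* is a local minimum of $f$ with $M>0$. It is an *equilibrium* ferromagnet if the minimum is global. It is *glassy* if replica symmetry is broken at that $M$.

Write $\psi=\xi'$ and $\kappa(q)=q\psi'(q)/\psi(q)$. This is the mean of $p-1$ under the weights $pJ_p^2q^p$, so it is constant for a pure model and strictly increasing otherwise. With $E_0=-f_{\rm SG}(0)$ at $T=0$, define
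$$M_c^2=1-\frac1{\kappa(1)},\qquad r_{\rm sp}=1+\kappa(1),\qquad r_{\rm th}=\frac{\xi''(1)-\xi'(1)}{E_0\sqrt{\xi''(1)}-\xi'(1)} .$$
The ratio in (i) equals $r_{\rm sp}$.

**Theorem 1.** *Let $\xi$ be any mixture.*

*(a) If $r(M)\ge r_{\rm sp}$ on $(0,1)$, there is no glassy ferromagnet for any $T\ge0$ and $J_0>0$.*

*(b) If $r(M_c)<r_{\rm sp}$, there is a glassy ferromagnet for an interval of $J_0$ and all small $T\ge0$.*

**Theorem 2.** *Let $g=M^r/r$ with real $r\ge1$.*

*(a) For any mixture, if $r<r_{\rm th}$, there is a glassy equilibrium ferromagnet for an interval of $J_0$ and all small $T\ge0$.*

*(b) For a pure model, if $r\ge r_{\rm th}$, there is none for any $T\ge0$ and $J_0>0$.*

For example, when $\xi=q^2+\epsilon q^p$, a three-spin interaction suppresses glassy ferromagnetism exactly if $\epsilon p(p-3)\le2$. As another example, couplings with means proportional to their variances give $g=\xi$ and $r(M)=1+\kappa(M)$. By Theorem 1, the pure models are the only ones of this kind without a glassy ferromagnet.

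We begin with the known formula for $f_{\rm SG}$. Put $u=M^2$. The configurations of magnetization $M$ form a sphere of relative entropy $\frac12\log(1-u)$ per spin. On it, $\mathcal H_{\rm SG}$ has mixture $\xi(u+(1-u)t)$. The constant term is negligible, and the linear term is equivalent by rotation to a uniform field. The Crisanti–Sommers formula [8] therefore applies. It is proved in [9,10] for $T>0$ and in [11,12] for $T=0$. In the variable $q=u+(1-u)t$ it reads
$$-2f_{\rm SG}(M)=\min_\chi\Big\{\chi(u)\psi(u)+\int_u^1\chi\psi'\,dq+\int_u^{\hat q}\frac{dq}{\chi}+T\log(1-\hat q)\Big\},\tag{1}$$
where $\chi(q)=\chi(1)+\int_q^1\nu([u,q'])\,dq'$ is finite and $\nu$ is a nonnegative measure on $[u,1)$.

- For $T>0$, we have $\chi(1)=0$, the Parisi measure $T\nu$ has mass one, and $\hat q<1$ is any point above its support.
- For $T=0$, we have $\chi(1)>0$ and $\hat q=1$, and the last term is omitted.

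The minimizer exists and is unique. The function $f_{\rm SG}$ is continuous in $M$ and decreases to its $T=0$ value as $T\downarrow0$.

For the minimizer set
$$Y(q)=\int_u^q\chi^{-2},\qquad G(q)=\int_u^q(\psi-Y),$$
and call the global maximizers of $G$ *contact points*. The optimality conditions [9, Prop. 2.1; 11, Thm. 2] say that $\nu$ is supported on contact points. At $T=0$ they also require that $1$ be a contact point and that $Y(1)=\psi(1)$. These conditions are necessary and sufficient. In particular,
$$Y=\psi\quad\text{and}\quad Y'\ge\psi'\qquad\text{at every contact point }q>u.\tag{2}$$

Let $q_0=\min\operatorname{supp}\nu$, with $q_0=1$ if $\nu=0$. Let $Q=\max\operatorname{supp}\nu$ for $T>0$, and $Q=1$ for $T=0$. Both are contact points, and *glassy* means $q_0<Q$.

If $M>0$, then $G'(u)>0$, so $q_0>u$. On $[u,q_0]$ the curve $Y$ is a line of slope $w=\chi(u)^{-2}$. By (2) and the strict convexity of $\psi$, it lies strictly below $\psi$ on $[u,q_0)$.

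Our first tool is a local form of the duality of Jagannath and Tobasco [12]. Fix a contact point $q_1>u$. A nondecreasing, piecewise $C^1$, continuous curve $\tilde Y$ on $[\tilde u,q_1]$, with $\tilde u=\tilde M^2$, is *admissible* if
$$\tilde Y(\tilde u)=0,\qquad \tilde Y(q_1)=\psi(q_1),\qquad \int_q^{q_1}(\psi-\tilde Y)\ge0\quad\text{for all }q\in[\tilde u,q_1].$$
Its *length* is $\ell[\tilde Y]=\int_{\tilde u}^{q_1}(\tilde Y')^{1/2}$.

**Lemma 1.** *For every admissible curve,*
$$f_{\rm SG}(M)-f_{\rm SG}(\tilde M)\ \ge\ \ell[\tilde Y]-\ell[Y].\tag{3}$$
*At $T=0$, moreover, $-f_{\rm SG}(M)=\int_u^1(Y')^{1/2}$.*

*Proof.* Continue $\tilde Y$ by $Y$ beyond $q_1$. Let $\tilde\chi,\tilde\nu$ be the minimizer at $\tilde M$. For $T>0$, take $\hat q$ above $q_1$ and both supports. Insert $1/\tilde\chi\ge2(\tilde Y')^{1/2}-\tilde\chi\tilde Y'$ in (1) and integrate by parts:
$$-2f_{\rm SG}(\tilde M)\ge2\int_{\tilde u}^{\hat q}(\tilde Y')^{1/2}+\int\tilde\nu(dq)\int_q^{\hat q}(\psi-\tilde Y)+C .$$
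Here $C=0$ at $T=0$, and otherwise
$$C=T^{-1}\Big[\int_{\hat q}^1\psi-(1-\hat q)Y(\hat q)\Big]+T\log(1-\hat q).$$
The inner integral is at least $\int_{q_1}^{\hat q}(\psi-Y)$. This follows from admissibility for $q\le q_1$, and from the maximality of $G(q_1)$ for $q>q_1$. That lower bound vanishes at $T=0$, while for $T>0$ both $\nu$ and $\tilde\nu$ have mass $1/T$. Every step is an equality for $\tilde M=M$, $\tilde Y=Y$. This gives the last claim, and subtraction gives (3). ∎

A first consequence is the equation of state
$$h(M):=f_{\rm SG}'(M)=M\sqrt w,\qquad 0<M<1.\tag{4}$$
To see this, use the same $\nu$ and $\chi(1)$ in (1) at a nearby $\tilde u$. This gives $f_{\rm SG}(\tilde M)-f_{\rm SG}(M)\ge\frac12\sqrt w\,(\tilde u-u)$. For the reverse bound, fix $q_*\in(u,q_0)$ and replace the part of $Y$ before $q_*$ by the segment from $(\tilde u,0)$ to $(q_*,Y(q_*))$. For $\tilde u$ near $u$ this segment is below $\psi$, so the curve is admissible with $q_1=q_0$. The segment has length $[(q_*-\tilde u)Y(q_*)]^{1/2}$, and (3) matches the first bound to first order.

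For pure models we also need the following consequence of the strict convexity of $(\psi')^{-1/2}$, the property behind their one-step structure [8,9].

**Lemma 2.** *Let the model be pure. Suppose that $Y'=\chi^{-2}$ on $[s,q_1]\subset(0,1]$, with $\chi$ positive and concave, and that $Y-\psi$ vanishes at both ends and has zero integral. Then $Y'>\psi'$ at both ends, and $Y-\psi$ is first positive and then negative.*

*Proof.* The function $Y-\psi$ has an interior zero, so $Y'=\psi'$ at two interior points. The strictly concave function $\chi-(\psi')^{-1/2}$ vanishes at these points, is positive between them, and is negative elsewhere. Thus $Y'-\psi'$ has signs $+,-,+$, which gives both claims. ∎

The main step is to show that a glassy state can always lower its free energy by reducing $M$ when $r\ge r_{\rm sp}$. We deform only the lowest level of the replica hierarchy, so the higher levels need not be known.

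*Proof of Theorem 1(a).* Suppose that $M$ is a glassy ferromagnet. By (4), $J_0g'(M)=M\sqrt w$.

We shall construct admissible curves $Y_s$, for $s\le q_0$ close to $q_0$, with $Y_{q_0}=Y$. To the left of $s$, the curve $Y_s$ will be a line of slope $w(s)$ through $(s,\psi(s))$. It therefore starts at
$$u(s)=M_s^2=s-\psi(s)/w(s).$$
Let a dot denote $d/ds$, and put $\rho=w(s)-\psi'(s)$ and $h_s=M_s\sqrt{w(s)}$. Then $\dot u=(\rho+\psi\dot w/w)/w$ and $h_s^2=sw-\psi$, so
$$\eta:=\frac{d\log h_s}{d\log M_s}=\frac{\rho+s\dot w}{\rho+\psi(s)\dot w/w}.\tag{5}$$
The curves will satisfy
$$\dot u>0,\qquad \frac{d}{ds}\ell[Y_s]=-\tfrac12\sqrt w\,\dot u,\qquad \eta<\kappa(1).\tag{6}$$

These properties give a contradiction. At $s=q_0$ we have $h_s=J_0g'(M_s)$. Since $\eta<\kappa(1)\le r(M_s)-1$, it follows that $h_s>J_0g'(M_s)$ for $s$ just below $q_0$. Then (3) gives
$$f(M)-f(M_s)\ge\int_s^{q_0}\big[h_{s'}-J_0g'(M_{s'})\big]\dot M_{s'}\,ds'>0,$$
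so $M$ is not a local minimum. It remains to construct the curves. By (2) there are two cases.

*Case 1: $Y'(q_0)=\psi'(q_0)$.* By Lemma 2 on $[q_0,Q]$, the model is not pure. Take $q_1=q_0$. Let $Y_s$ equal $\psi$ on $[s,q_0]$, and equal the tangent to $\psi$ at $s$ before that. Since $Y_s\le\psi$, it is admissible. Here $w=\psi'(s)$, $\rho=0$, and
$$\dot u=\frac{\psi\psi''}{\psi'^2}>0,\qquad \ell[Y_s]=\frac{\psi(s)}{\sqrt{\psi'(s)}}+\int_s^{q_0}\sqrt{\psi'} .$$
Differentiation gives the middle statement of (6), and (5) gives $\eta=\kappa(s)<\kappa(1)$.

*Case 2: $Y'(q_0)>\psi'(q_0)$.* Now $q_0$ is an isolated contact point, and hence an atom of $\nu$. Let $q_1\le Q$ be the next contact point. On $[q_0,q_1]$ the function $\chi$ is affine and strictly decreasing.

On $[s,q_1]$ put $Y_s(q)=\psi(s)+\int_s^q\chi_s^{-2}$, where $\chi_s$ is positive and affine and is chosen so that
$$Y_s(q_1)=\psi(q_1),\qquad\int_s^{q_1}(Y_s-\psi)=0.\tag{7}$$
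Set $w(s)=\chi_s(s)^{-2}$, $e^L=\chi_s(s)/\chi_s(q_1)$ and $a(L)=e^L-1-L$. Integration turns (7) into
$$we^L=\frac{\psi(q_1)-\psi(s)}{q_1-s},\qquad\frac{a(L)}{a(-L)}=\frac{\int_s^{q_1}(q-s)\psi'\,dq}{\int_s^{q_1}(q_1-q)\psi'\,dq}.\tag{8}$$
The last ratio exceeds one, since $\psi'$ increases. Also $a(L)=L^2\int_0^1(1-t)e^{Lt}dt$, so $a(L)/a(-L)$ increases from $1$ to $\infty$ with positive derivative. Hence (8) has a unique solution for each $s\in(0,q_1)$. It is smooth in $s$, has $L>0$, and gives $Y_{q_0}=Y$.

*A quadrature identity.* Let $V$ be the space of polynomials of degree at most two in the increasing variable $t=1/\chi_s(q)$. Let $t_0,t_1$ be the end values of $t$. An element of $V$ that vanishes at both ends and has zero integral is zero. So there are constants $c,c_1,c_2$ with
$$\Theta'(s)+c\,\Theta(s)+c_1\Theta(q_1)=c_2\int_s^{q_1}\Theta\,dq\qquad\text{for all }\Theta\in V.\tag{9}$$
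Testing on $(t-t_0)(t_1-t)$, then $(t-t_0)^2$, then $(t-t_1)^2$ shows in turn that $c_2>0$, $c_1>0$ and $c>0$.

*Variation of the curve.* On $[s,q_1]$ the curve $Y_s$ is affine in $1/\chi_s$, and $\partial_s\chi_s$ is affine in $\chi_s$. Thus $v=\partial_sY_s$ lies in $V$. Differentiating (7) and $Y_s(s)=\psi(s)$ gives
$$v(s)=-\rho<0,\qquad v(q_1)=0,\qquad\int_s^{q_1}v=0 .$$
The quadratic $v$ must therefore have an interior root, and $v'(q_1)<0$. By (9), $v'(s)=c\rho$. Hence
$$\dot w=Y_s''(s+)+c\rho>0,\tag{10}$$
and so $\dot u>0$.

Extend $\chi_s$ as a constant to $[u(s),s]$. Then $v$ is continuous across $s$, and $v(u(s))=-w\dot u$. Since $\chi_s'$ is constant on $[s,q_1]$, where $v$ has zero integral, integration by parts gives
$$\frac d{ds}\ell[Y_s]=-\sqrt w\,\dot u+\frac12\int_{u(s)}^{q_1}\chi_sv'=-\frac12\sqrt w\,\dot u .$$

*Admissibility.* Put $\Gamma_s(q)=\int_q^{q_1}(\psi-Y_s)$. Fix a small $\delta>0$, and then take $s\le q_0$ close to $q_0$.

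- On $[u(s),q_0+\delta]$ we have $\Gamma_s''=Y_s'-\psi'>0$ and $\Gamma_s(s)=\Gamma_s'(s)=0$, so $\Gamma_s\ge0$.
- On $[q_0+\delta,q_1-\delta]$ we have $\Gamma_{q_0}>0$, so $\Gamma_s>0$ by continuity.
- On $[q_1-\delta,q_1]$ we have $v\ge0$, so $\partial_s\Gamma_s\le0$ and $\Gamma_s\ge\Gamma_{q_0}\ge0$.

*The bound on $\eta$.* By continuity it suffices to take $s=q_0$. Put $k=\kappa(q_1)$ and $\Theta=qY'-kY$, which lies in $V$. By (2) and (7),
$$\Theta(q_1)=q_1\big[Y'(q_1)-\psi'(q_1)\big]\ge0,\qquad\int_s^{q_1}\Theta=\int_s^{q_1}(\kappa-k)\psi\le0 .$$
The first inequality is strict for a pure model, by Lemma 2. The second is strict for every other model. Thus (9) gives $\Theta'(s)+c\,\Theta(s)<0$, that is,
$$sY''(s+)+c\,\Theta(s)<(k-1)w .$$
Also $\Theta(s)=s\rho+[\kappa(s)-k]\psi(s)\le s\rho$. With (10), we obtain
$$\dot w\,\Theta(s)\le\rho\big[sY''(s+)+c\,\Theta(s)\big]<(k-1)\rho w .$$
Since $\Theta(s)=sw-k\psi(s)$, by (5) this says exactly that
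$$\eta<\kappa(q_1)\le\kappa(1).\tag{11}$$
This establishes (6). ∎

For the existence statements we need the glassy region at low temperature. At $T=0$, constant trial functions in (1) give
$$f_{\rm SG}(M)\ge f_{\rm RS}(M):=-\sqrt{(1-M^2)\psi(1)},\qquad\frac{d\log f_{\rm RS}'}{d\log M}=\frac1{1-M^2}.\tag{12}$$
For $M\ge M_c$, the segment from $(u,0)$ to $(1,\psi(1))$ lies below $\psi$ and satisfies the optimality conditions. So $f_{\rm SG}=f_{\rm RS}$ there, and $M$ is non-glassy (compare [11, Prop. 1]).

Conversely, a non-glassy $M>0$ at any temperature has $u\ge Q-\psi(Q)/\psi'(Q)$, by (2). For $T>0$ it also has $T^2/(1-Q)^2=w\ge\psi'(u)$. Hence $Q\to1$ as $T\to0$, uniformly for $M$ bounded away from zero. It follows that
$$\text{each }[M_1,M_3]\subset(0,M_c)\text{ is glassy throughout for all small }T\ge0.\tag{13}$$

*Proof of Theorem 1(b).* Set $T=0$ and define $J_c$ by $J_cg'(M_c)=f_{\rm RS}'(M_c)$. Since $1/(1-M_c^2)=\kappa(1)>r(M_c)-1$, the function $f_{\rm RS}-J_cg$ has a strict local minimum at $M_c$. By (12), at $J_0=J_c$ there is $M_1\in(0,M_c)$ with $f(M_1)>f(M_c)$.

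For $J_0$ slightly below $J_c$ this inequality persists, and $f'(M_c)>0$. So there are $M_1<M_2<M_3<M_c$ with
$$f(M_2)<\min\{f(M_1),f(M_3)\}.$$
This survives small changes of $J_0$ and $T$. It gives a local minimum in $(M_1,M_3)$, which is glassy by (13). ∎

We turn from the spinodal to the thermodynamic transition, where the ferromagnet must also compete with $M=0$. Let $g=M^r/r$, and put
$$\Delta(M)=f_{\rm SG}(M)-f_{\rm SG}(0)>0,\qquad R_T(M)=\frac{Mh(M)}{\Delta(M)}.$$
An equilibrium ferromagnet has $h=J_0M^{r-1}$ and $\Delta\le J_0M^r/r$, so
$$r\le R_T(M).\tag{14}$$
Since $f_{\rm SG}=f_{\rm RS}$ on $[M_c,1)$ at $T=0$, we have $R_0(M_c)=r_{\rm th}$.

*Proof of Theorem 2(a).* Let $r<r_{\rm th}$, and assume for now that also $r\le r_{\rm sp}$. At $T=0$, the function $Mh-r\Delta$ is positive at $M_c$. On $(M_c,1)$ its derivative is $h\,[1+(1-M^2)^{-1}-r]\ge0$. So $\Lambda=r\Delta/M^r$ has positive derivative on $[M_c,1)$.

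Choose $M_2\in(0,M_c)$ and $J_0$ with $\Lambda(M_2)<J_0<\Lambda(M_c)$. Then $f(M_2)<f(0)$, while $f>f(0)$ on $[M_c,1)$. By continuity, $f$ exceeds $f(M_2)$ by a fixed margin outside some $[M_1,M_3]\subset(0,M_c)$. This persists for nearby $J_0$. It also persists for small $T$, because heating only raises $f$ and the value at $M_2$ converges as $T\to0$. The global minima are therefore glassy, by (13).

If $r_{\rm th}$ exceeded $r_{\rm sp}$, this argument with $r=r_{\rm sp}$ would contradict Theorem 1(a). So $r_{\rm th}\le r_{\rm sp}$, and the extra assumption is automatic. ∎

*Proof of Theorem 2(b).* Choose units so that $\xi=q^p$. By (14), it suffices to show that $R_T(M)<r_{\rm th}$ for every glassy $M>0$.

*The glassy branch at $T=0$.* Take the curves $Y_s$ of (7), with $q_1=1$ and $0<s<1$. By Lemma 2 they have $\rho>0$, so $u(s)>s-\psi/\psi'>0$. The same lemma shows that they satisfy the optimality conditions, with contact points $s$ and $1$. They are thus the true minimizers, and (10) and (11) hold for every $s$.

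As $s\to0$, $u(s)\to0$. As $s\to1$, (8) gives $w\to\psi'(1)$, so $u(s)\to M_c^2$. Hence $M_s$ increases through all of $(0,M_c)$, and $h(M_s)=h_s$.

*Convexity of $\log w$ in $\log s$.* Put $s=e^{-l}$ and $b(l)=p-1-pe^{-l}+e^{-pl}$. Equations (8) become
$$\log w=\log\Big(p\sum_{j=0}^{p-2}e^{-jl}\Big)-L,\qquad A(L)=B(l),$$
where
$$A(L)=\log\frac{a(L)}{a(-L)},\qquad B(l)=pl+\log\frac{b(l)}{b(-l)} .$$
The logarithm of the sum is convex in $l$, and $A$ is increasing. It is therefore enough to show that $A$ is convex and $B$ is concave on $(0,\infty)$, since then $L=A^{-1}(B(l))$ is concave.

Direct differentiation gives
$$(\log a)''=-\frac{e^La(-L)}{a(L)^2},\qquad(\log b)''=-\frac{p(p-1)e^{-(p+1)l}\,b(-l)}{b(l)^2}.$$
After taking cube roots, $A''(3x)\ge0$ is equivalent to $e^{-x}a(3x)\ge e^xa(-3x)$, or
$$\sinh2x+\sinh x-3x\cosh x\ge0 .$$
This holds for $x>0$ because the coefficient of $x^n/n!$, for odd $n$, is $2^n+1-3n\ge0$.

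Likewise $B''(3x)\le0$ is equivalent to $e^{-(p+1)x}b(-3x)\ge e^{(p+1)x}b(3x)$, or
$$p\sinh[(p-2)x]+\sinh[(2p-1)x]\ge(p-1)\sinh[(p+1)x].$$
This is Jensen's inequality for the convex function $y\mapsto\sinh(x\sqrt y)/\sqrt y$. Indeed, $(p+1)^2$ is the mean of $(p-2)^2$ and $(2p-1)^2$ with weights $p(p-2)/(p^2-1)$ and $(2p-1)/(p^2-1)$.

*Monotonicity of $R_0$.* Put $\omega=s\dot w/w>0$ and $\sigma=1-\psi'(s)/w>0$. We have just shown that $\omega$ is nondecreasing in $s$. Equation (5) becomes
$$\frac{p-1}{\eta}=1+\frac{\sigma\,(p-2-\omega)}{\sigma+\omega}.\tag{15}$$
By (11), $\omega<p-2$. Since $d\log(\psi'/w)/d\log s=p-2-\omega$, the quantity $\sigma$ strictly decreases. So (15) shows that $\eta$ strictly increases, which means that $\log h$ is strictly convex in $\log M$ on $(0,M_c]$.

For each $t\in(0,1)$, the ratio $h(tM)/h(M)$ therefore strictly decreases with $M$. Since $1/R_0(M)=\int_0^1h(tM)/h(M)\,dt$, we conclude that
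$$R_0(M)<R_0(M_c)=r_{\rm th}\qquad\text{for }0<M<M_c.\tag{16}$$

*Positive temperature.* Let $M>0$ be glassy at $T>0$, and put $M^\circ=M/\sqrt Q$. The rescaled curve $Q^{1-p}Y(Qq)$, for $u/Q\le q\le1$, satisfies the $T=0$ optimality conditions at $M^\circ$. It is not a straight line, so $M^\circ<M_c$.

Lengths and the product $Mh=u\sqrt w$ for the original curve are $Q^{p/2}$ times those for the rescaled one. Apply Lemma 1 with $q_1=Q$ and $\tilde M=0$, taking for $\tilde Y$ the $T=0$, $M=0$ curve scaled to $[0,Q]$. With subscripts marking the temperature, this gives
$$\Delta_T(M)\ge Q^{p/2}\Delta_0(M^\circ),\qquad Mh_T(M)=Q^{p/2}M^\circ h_0(M^\circ).$$
Hence $R_T(M)\le R_0(M^\circ)<r_{\rm th}$, by (16). ∎

For $\xi=q^p$ it is known [11, Prop. 3] that $E_0=(p+z)/\sqrt{p(1+z)}$, where $z>0$ is the unique solution of
$$\frac{(1+z)\log(1+z)}{z^2}-\frac1z=\frac1p .$$
Thus $z\sim p\log p$ and $E_0\sim\sqrt{\log p}$ as $p\to\infty$, so
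$$r_{\rm th}=\frac{p-2}{E_0\sqrt{1-1/p}-1}\ \sim\ \frac p{\sqrt{\log p}} .$$
For $r_{\rm th}\le r<p$, glassy ferromagnets exist but are always metastable. For large $p$ this covers all but a vanishing fraction of the range $r<p$.

These results concern static replica symmetry breaking, and we have not treated dynamical arrest. The spinodal threshold is exact for every mixture. The thermodynamic threshold is exact for pure models, while for other mixtures we have shown only that it lies between $r_{\rm th}$ and $r_{\rm sp}$.

---

[1] T. C. Dorlas and J. R. Wedagedera, Phys. Rev. Lett. **83**, 4441 (1999).

[2] P. Gillin and D. Sherrington, Comment on "Phase Diagram of the Random Energy Model with Higher-Order Ferromagnetic Term and Error Correcting Codes due to Sourlas", arXiv preprint (March 2000).

[3] P. Gillin and D. Sherrington, *$p>2$ spin glasses with first order ferromagnetic transitions*, arXiv:cond-mat/9912201.

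[4] A. Crisanti and L. Leuzzi, *Exactly solvable spin-glass models with ferromagnetic couplings: the spherical multi-$p$-spin model in a self-induced field*, arXiv:1301.1475.

[5] V. Ros, G. Ben Arous, G. Biroli and C. Cammarota, Phys. Rev. X **9**, 011003 (2019), Sec. IV.

[6] A. Jagannath, P. Lopatto and L. Miolane, *Statistical thresholds for tensor PCA*, arXiv:1812.03403.

[7] A. Auffinger, G. Ben Arous and Z. Li, *Sharp complexity asymptotics and topological trivialization for the $(p,k)$ spiked tensor model*, arXiv:2106.09768.

[8] A. Crisanti and H.-J. Sommers, Z. Phys. B **87**, 341 (1992).

[9] M. Talagrand, Probab. Theory Relat. Fields **134**, 339 (2006).

[10] W.-K. Chen, Electron. J. Probab. **18**, no. 94 (2013).

[11] W.-K. Chen and A. Sen, Commun. Math. Phys. **350**, 129 (2017).

[12] A. Jagannath and I. Tobasco, Commun. Math. Phys. **352**, 979 (2017); *Bounding the complexity of replica symmetry breaking for spherical spin glasses*, arXiv:1607.02134.
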